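# Correcting one burst of deletions and insertions: a triple-logarithmic gap and sharp dependence on the burst length

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $(t,s)$-burst replaces $t$ consecutive symbols by $s$ arbitrary symbols. For fixed $q$ and $k$, we construct $q$-ary codes of length $n$ that correct any one $(t,s)$-burst with $t+s\le k$ and have redundancy $\log n+2\log\log\log n+O_{q,k}(1)$. The best previous bound was $\log n+(8+o(1))\log\log n$. For bursts with $t\ne s$ we obtain redundancy $\log n+k\log q+O(\log(2k\log q))$, uniformly in $n$, $k$ and $q$. This matches the sphere-packing bound up to the last term.

## 1. Introduction

Let $\Sigma=\{0,\dots,q-1\}$ with $q\ge2$. Logarithms are binary. Let $\mathcal F$ be a set of types $(t,s)$. A code $\mathcal C\subseteq\Sigma^n$ *corrects* $\mathcal F$ if no two distinct codewords can be turned into the same word by one burst each, with types in $\mathcal F$. Let $r_q(n,\mathcal F)$ be the least redundancy $\log(q^n/|\mathcal C|)$ of such a code. Put
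$$\mathcal F_k=\{(t,s):t+s\le k\},\qquad \mathcal F_k^{\ne}=\{(t,s)\in\mathcal F_k:t\ne s\}.$$

### Previous results

Lu and Zhang [1] constructed binary codes for one type $(t,s)$ with $t\ge2s$, with redundancy $\log n+(t-s-1)\log\log n+O(1)$. They proved the lower bound $\log(n-t+2)+t-1$. They also asked for good codes correcting all types with $t\le T$ and $s\le S$ simultaneously.

Sun, Lu, Zhang and Ge [2] achieved $\log n+O_{q,t,s}(1)$ for every fixed $q$ and every single fixed type. They also extended the lower bound to $q$-ary codes. For $s\ge1$ and $n\ge 2t$, their bound is at least $\log n+t\log q-2$.

The simultaneous problem is now known as correcting a *substring edit*. Li, Tang, Lou, Gabrys and Farnoud [3] obtained binary codes with redundancy $\log n+O_k(\log\log n)$. The best bounds we know of are due to Ye and Ge [4]. For fixed $q$ and $k$, they prove
$$r_q(n,\mathcal F_k)\le\log n+8\log\log n+8\log\log\log n+O_{q,k}(1),$$
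$$r_q(n,\mathcal F_k^{\ne})\le\log n+O_{q,k}(1).$$

A $\log\log n$ term has persisted even in special cases. For one binary deletion or adjacent transposition, the bound is $\log n+O(\log\log n)$ [5]. For the three types $(t,0),(0,t),(t,t)$ with $t\ge2$ and $q$ a power of two, it is $\log n+\log\log n+O_{q,t}(1)$ [6].

### New results

**Theorem 1.** For fixed $q\ge2$ and $k\ge1$, as $n\to\infty$,
$$r_q(n,\mathcal F_k)\le\log n+2\log\log\log n+O_{q,k}(1).$$

This removes the $\log\log n$ term from the bounds of [3–6] above. Taking $k=T+S$ covers the question of Lu and Zhang.

**Theorem 2.** For all $n,k\ge1$ and $q\ge2$,
$$r_q(n,\mathcal F_k^{\ne})\le\log n+k\log q+O(\log(2k\log q)),$$
with an absolute implied constant. Moreover, there is a function on $\Sigma^n$ with this many output bits, computable in time polynomial in $n$, $k$ and $q$, all of whose fibres correct $\mathcal F_k^{\ne}$.

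For fixed parameters, Theorem 2 recovers the bounds of [2,4] for $t\neq s$. What is new is the dependence on $k$ and $q$, which is sharp in the following sense.

**Corollary 3.** Let $n\ge4k$, and let $\mathcal F$ be $\{(k,0)\}$, $\{(t,0):1\le t\le k\}$ or $\mathcal F_k^{\ne}$. Then
$$\log n+k\log q-2\le r_q(n,\mathcal F)\le\log n+k\log q+O(\log(2k\log q)).$$

In the setting of [1], Theorem 2 gives binary $(t,s)$-burst correcting codes with redundancy $\log n+t+s+O(\log 2t)$ for all $t>s$, even when $t$ grows with $n$.

For fixed $q$ and $k$, membership in our codes can be tested in polynomial time. They can therefore be decoded by trying the $O(n)$ possible preimages of the received word. The parameters of a large code are chosen by averaging, and we do not give an efficient encoder. Whether $r_q(n,\mathcal F_k)=\log n+O_{q,k}(1)$ remains open.

### Ideas used from earlier work

Locally defined markers that avoid periodic regions appear in string synchronizing sets [10]. We select ours by the ruling-set procedure of [11]. Applying a Varshamov–Tenengolts sum to markers follows [9]. Cutting a word at a pattern and hashing the pieces follows [3]. We also use syndrome compression [12], two staggered families of windows as in [4], and the periodic checks of Fire codes [13].

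## 2. Pairs and markers

All intervals consist of integers. We extend words of $\Sigma^n$ by zeros in both directions, and write $x[i,j]=x_i\cdots x_j$.

### Pairs

Let $x\ne x'$ be in $\Sigma^n$, and let $\alpha$ and $\beta$ be the first and last positions where they differ. Let $t+s\le k$ and $d=t-s$. We call $(x,x')$ a *pair of type* $(t,s)$ if
$$x'_i=x_{i+d}\qquad(\alpha+s\le i\le\beta-t).\tag{1}$$
Then $(x',x)$ is a pair of type $(s,t)$. The two words of a pair are at edit distance at most $2k$.

**Lemma 4.** If distinct words $x,x'$ yield the same word $y$ under bursts with types in $\mathcal F\subseteq\mathcal F_k$, then $(x,x')$ or $(x',x)$ is a pair with type in $\mathcal F$.

*Proof.* The two bursts change the length by the same amount. Enlarge the shorter burst by deleting and reinserting neighbouring symbols, so that both have the same type $(t,s)\in\mathcal F$. Suppose they begin after $i$ symbols of $x$ and $j$ symbols of $x'$, where $i\le j$ without loss of generality. Then $\alpha>i$ and $\beta\le j+t$. Also $x'_r=y_r=x_{r+d}$ for $i+s<r\le j$. This implies (1). ∎

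It therefore suffices to find checks that take different values on the two words of every relevant pair.

### Markers

Put
$$B=(2k+1)\lceil\log q\rceil,\qquad \rho=k(B+1),\qquad R=2\rho+k.$$
A position $i$ is a *candidate* of $x$ if $x[i-k,i+k]$ has no period at most $k$. Its *name* is this substring, written with $B$ bits. Two candidates at distance at most $k$ have different names, since otherwise their distance would be a period.

Perform $B$ rounds. In round $j$, simultaneously remove each surviving candidate whose $j$th bit is $1$ and which is within distance $k$ of a surviving candidate whose $j$th bit is $0$. The final survivors are the *markers* of $x$. Denote them by $p_1<\dots<p_N$, where $N=N(x)$. They lie in $[1-k,n+k]$ and have the following properties.

- **(M1)** Distinct markers are more than $k$ apart.
- **(M2)** Whether $i$ is a marker depends only on the word $x[i-\rho,i+\rho]$.
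- **(M3)** In any pair, at least one word has a marker in $[\alpha-\rho,\alpha+\rho)$, and at least one has a marker in $(\beta-\rho,\beta+\rho]$.

For (M1), consider a round in which the two names differ. For (M2), each round enlarges the radius of dependence by $k$.

For (M3), note that a candidate removed in a round is within distance $k$ of one that survives that round. Hence every candidate is within distance $kB$ of a marker. Suppose $\alpha-k$ were a candidate of neither word. Then $x[\alpha-2k,\alpha]$ and $x'[\alpha-2k,\alpha]$ would have periods $\pi,\pi'\le k$, and
$$x_\alpha=x_{\alpha-\pi}=x'_{\alpha-\pi}=x'_{\alpha-\pi-\pi'}=x_{\alpha-\pi-\pi'}=x_{\alpha-\pi'}=x'_{\alpha-\pi'}=x'_\alpha,$$
a contradiction. The argument at $\beta+k$ is symmetric.

Call a pair *long* if $\beta-\alpha\ge R$, and *short* otherwise. For a long pair, divide $[\alpha-\rho,\beta+\rho]$ as follows.

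| word | left zone | middle | right zone |
|---|---|---|---|
| $x$ | $[\alpha-\rho,\alpha+\rho+t)$ | $[\alpha+\rho+t,\beta-\rho-s]$ | $(\beta-\rho-s,\beta+\rho]$ |
| $x'$ | $[\alpha-\rho,\alpha+\rho+s)$ | $[\alpha+\rho+s,\beta-\rho-t]$ | $(\beta-\rho-t,\beta+\rho]$ |

Each zone has at most $R$ positions. By (1) and (M2), the middle markers of $x$ are those of $x'$ translated by $d$. Let $a,M,b$ be the numbers of markers in the three parts of $x$, and $a',M,b'$ those for $x'$.

**Lemma 5.** For every pair and every $i$, the numbers of markers in $(-\infty,i]$ of the two words differ by at most $3R$.

*Proof.* Markers outside $[\alpha-\rho,\beta+\rho]$ coincide. For a short pair this interval has at most $2R$ positions. For a long pair the zones contribute at most $2R$ to either count, and the middle counts differ by at most one by (M1). ∎

### Three kinds of pairs

Call a pair *balanced* if $N(x)=N(x')$. By Lemma 5, this follows from $N(x)\equiv N(x')\pmod{3R+1}$.

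In a balanced pair, the markers in $[\alpha-\rho,\beta+\rho]$ have the same interval $I$ of indices in both words. By (M3), $I$ is nonempty. Write $p'_c$ for the markers of $x'$ and put $\delta_c=p'_c-p_c$. Thus $\delta_c=0$ for $c\notin I$.

**Lemma 6.** Let $H\ge R^2$ be an integer and let $K=11kH$. Every balanced pair is of at least one of the following kinds.

- **Near:** $|I|\le K$, and in both words marker $\min I$ is within distance $K$ of $\alpha$ and marker $\max I$ is within distance $K$ of $\beta$.
- **Drifting:** after possibly interchanging the words, $\delta_c\ge-R$ for all $c\in I$, $\delta_c\ge1$ for all but at most $2R$ indices $c\in I$, and $H\le\sum_c\delta_c\le6R^2n$.
- **Static:** the pair is long, $t=s$, $a=a'$ and $|I|>K$. In this case $|\delta_c|\le R$ for all $c$, and $\delta_c=0$ for middle markers.

*Proof.* Short pairs are near, so assume the pair is long. We have $a+b=a'+b'$. Each zone marker is within distance $R$ of $\alpha$ or of $\beta$, according to its zone. Hence
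$$\sum_c\delta_c=(a-a')(\beta-\alpha)-dM+\varepsilon,\qquad|\varepsilon|\le4R^2.\tag{2}$$
In particular, $|\sum_c\delta_c|\le6R^2n$.

Suppose first that $a=a'$. Then $\delta_c=-d$ in the middle and $|\delta_c|\le R$ in the zones. By (M3), $a,b\ge1$, so the pair is near whenever $|I|\le K$. If $d=0$, the pair is therefore near or static. If $d\ne0$, interchange the words if necessary so that $d<0$. The first two drifting conditions then hold.

If $a\ne a'$, interchange the words if necessary so that $a>a'$. For an index $c$ that is in the middle for both words, $p_c=p'_{c-(a-a')}+d$, so $\delta_c\ge1$ by (M1). There are at most $a+b'\le2R$ other indices in $I$. For each of them, $p_c$ is in the left zone of $x$ or $p'_c$ is in the right zone of $x'$. Either way $\delta_c\ge-R$. So the first two drifting conditions hold here too.

It remains to treat pairs that satisfy these two conditions but have $\sum_c\delta_c<H$. For these, $|I|<H+2R+2R^2\le5H$. If $a=a'$, the pair is near. If $a>a'$, then (2) gives $\beta-\alpha\le H+5kH+4R^2\le10kH$, and again the pair is near. ∎

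## 3. Separating near pairs

All implied constants in this section are absolute. Note that $k$, $\log q$ and $R$ are at most $K$.

**Lemma 7.** There is a function $h$ on $\Sigma^n$, with values in a set of size $q^kK^{O(1)}$, such that $h(x)\ne h(x')$ for every near pair. It is computable in time polynomial in $n$, $K$ and $q$.

*Proof.* Put $\Lambda=(2K+1)(4K+1)$.

**Step 1: an erasure check.** Let $\kappa\ge1$ be least with $q^\kappa\ge\Lambda^3$, and let $Q$ be the least prime that is at least $q^\kappa$. By Ingham's theorem [14], the least prime that is at least $X$ is $X+O(X^{2/3})$. Thus $Q\le q^\kappa(1+O(1/\Lambda))$.

Split a finite word $y$ into cells of $\kappa$ symbols, padding the last with zeros. Read the cells as base-$q$ integers $y^{(1)},y^{(2)},\dots$. Define
$$W(y)=\Big(\sum_jj^e\,y^{(j)}\bmod Q\Big)_{0\le e<E},\qquad E=\Big\lfloor\frac{k+4(\kappa-1)}{\kappa}\Big\rfloor .$$
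Since $q^{\kappa-1}<\Lambda^3$ and $E\le k+4$, the number of possible values is $Q^E=O(q^k\Lambda^{12})$.

The value $W(y)$ is a sum of contributions of individual symbols, each depending only on the symbol and its position. Suppose two intervals of total length at most $k$, lying in a common interval of length $\Lambda$, are erased from $y$. They meet at most $E$ cells, whose indices are distinct modulo $Q$. Hence $W(y)$ determines the erased symbols, by a Vandermonde system.

Call a position of $x$ *active* if it is within distance $2K$ of a marker. Let $\hat x$ be the word formed by the symbols in active positions.

**Step 2: windows.** In this proof, set $p_0=-\infty$ and $p_c=+\infty$ for $c>N$. For a multiple $c$ of $K$ with $0\le c\le N$, let $u=p_c$ and $v=p_{c+2K}$. The *window* $w_c(x)$ consists of $u$, $v$, the restriction of $x$ to $[u-\rho,v+\rho]$, and the number of active positions less than $u$.

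A window determines its markers in $[u,v]$, of which there are at most $2K+1$. It therefore determines the active positions in $[u,v]$, of which there are at most $\Lambda$, and their places in $\hat x$.

Call two windows *adjacent* if they equal $w_c(x)$ and $w_c(x')$ for some near pair with
$$I\subseteq(c,c+2K),\qquad|\hat x|=|\hat x'|,\qquad W(\hat x)=W(\hat x').$$
The first condition alone implies that the two windows have the same $u$ and $v$, that $u<\alpha-\rho$ and $v>\beta+\rho$, and that the words have the same active positions outside $[u,v]$.

Given a window $w$, we can compute a list of $K^{O(1)}$ windows that includes all windows adjacent to $w$, as follows.

1. Guess $t,s,\alpha,\beta$. There are $K^{O(1)}$ choices, because $\alpha$ and $\beta$ are within distance $K$ of markers of $w$. By (1), this determines $x'$ on $[u-\rho,v+\rho]$, except on $J_1=[\alpha,\beta]\cap[\alpha,\alpha+s)$ and $J_2=[\alpha,\beta]\cap(\beta-t,\beta]$.
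2. By (M2), the markers of $x'$ in $[u,v]$ are now known except in the $\rho$-neighbourhoods of $J_1$ and $J_2$. Guess the first and last marker in each neighbourhood, or that there is none. Each neighbourhood has at most $R\le K$ positions. So there are $K^{O(1)}$ choices, and they determine the active positions of $x'$ in $[u,v]$.
3. Since the pair is near, all positions of $J_1\cup J_2$ are active in $x'$. The part of $\hat x'$ coming from $[u,v]$ is thus known except on two intervals of total length at most $k$. Its contribution to $W$ equals that of the corresponding part of $\hat x$, which is known from $w$. Step 1 recovers the missing symbols.

Inconsistent guesses are discarded.

**Step 3: colouring the windows.** For each marker $p\in[u,v]$, in order, record $p\bmod(2K+1)$ and $x[p-K,p+K]$, writing zeros for positions outside $[u,v]$. Encode this list injectively as an integer $f(w)$ with $K^{O(1)}$ bits.

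Adjacent windows have different values of $f$. Indeed, marker $\min I$ is within distance $K$ of $\alpha$ in both words. If its two residues agree, then its two positions agree, and the recorded substrings differ at $\alpha$.

Let $\ell(w)$ be the least positive integer that divides none of the nonzero differences $f(w)-f(w')$, where $w'$ ranges over the list for $w$. The product of these differences has $K^{O(1)}$ bits. It is divisible by $\operatorname{lcm}(1,\dots,\ell(w)-1)$, which grows exponentially in $\ell(w)$. Hence $\ell(w)\le K^{O(1)}$.

Give $w$ the colour $(\ell(w),\,f(w)\bmod\ell(w))$, encoded as an integer in $[0,D)$ with $D=K^{O(1)}$. Adjacent windows have different colours.

**Step 4: the function $h$.** Let $h(x)$ consist of $|\hat x|\bmod(\Lambda+1)$, of $W(\hat x)$, and of two sums modulo $D$: the sum of the colours of $w_c(x)$ with $c/K$ even, and the sum with $c/K$ odd.

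Suppose a near pair has $h(x)=h(x')$. Let $c$ be the largest multiple of $K$ less than $\min I$. Then $I\subseteq(c,c+2K)$. The lengths of $\hat x$ and $\hat x'$ differ by at most $\Lambda$, so they are equal. Thus $w_c(x)$ and $w_c(x')$ are adjacent and have different colours. All other windows of the same parity coincide for the two words. The corresponding colour sums therefore differ, a contradiction. ∎

## 4. Proofs of Theorem 2 and Corollary 3

*Proof of Theorem 2.* Take $H=R^2$, so that $\log K=O(\log(2k\log q))$. Consider the function
$$x\longmapsto\Big(N(x)\bmod(3R+1),\quad\sum_{c=1}^Np_c\bmod(6R^2n+1),\quad h(x)\Big).$$
Its values lie in a set of size $nq^kK^{O(1)}$. The first coordinate separates unbalanced pairs, the second separates drifting pairs, and the third separates near pairs. A pair of type $(t,s)$ with $t\ne s$ is not static. By Lemmas 4 and 6, every fibre corrects $\mathcal F_k^{\ne}$. A largest fibre has the required redundancy. ∎

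*Proof of Corollary 3.* The upper bound is Theorem 2. The lower bound is the known packing argument [7,8], which we recall.

For a finite word $y$, let $D(y)=1+\#\{1\le i\le|y|-k:y_i\ne y_{i+k}\}$. Deleting $k$ consecutive symbols from $x$ gives exactly $D(x)$ different words $y$. Each has $D(y)\le D(x)$, because one symbol is deleted from each of the $k$ interleaved subsequences. For uniform $y\in\Sigma^{n-k}$, the variable $D(y)-1$ is binomial with parameters $n-2k$ and $1-1/q$. So a code correcting $\{(k,0)\}$ satisfies
$$|\mathcal C|\le\sum_{y\in\Sigma^{n-k}}\frac1{D(y)}\le\frac{q^{n-k}}{(n-2k+1)(1-1/q)}\le\frac{4q^{n-k}}n.\qquad∎$$

## 5. Proof of Theorem 1

We must now separate static pairs as well. A separate check for them would cost another $\log n$ bits. Instead, we add statistics that detect static pairs to a *weighted* sum of the marker positions. The weights are large enough for this sum to dominate on drifting pairs, but their average is only $O(\log\log n)$.

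From now on, $q$ and $k$ are fixed, $n$ is large, and constants may depend on $q$ and $k$. Fix a prime $P>\max(q^k,2R^2)$, and use Lemmas 6 and 7 with $H=8PR^2$.

### 5.1 Two tools

Put $\mu=2k+4$. The three *patterns* are $0^\mu$, $1^\mu$ and $(01)^{\mu/2}$.

**Lemma 8.** There is an integer-valued function $G$ on finite words with the following properties.

- **(G1)** One insertion, deletion or substitution changes $G$ by $O(1)$.
- **(G2)** If $y\ne y'$ have equal length and differ only within an interval of length at most $k$, then $G(y)\ne G(y')$.
- **(G3)** If $u$ contains all three patterns, then $G(y'uv)-G(yuv)=G(y'u)-G(yu)$ for all words $y,y',v$.

*Proof.* For $e=0,1,2$, cut the word immediately after every occurrence of the $e$th pattern, including overlapping occurrences. Read each piece as a base-$q$ integer and reduce it modulo $P$ to $[0,P)$. Let $G_e$ be the integer sum of these values.

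One edit replaces $O(\mu)$ consecutive pieces by $O(\mu)$ pieces, so it changes $G_e$ by $O(1)$. Choose an integer $B_0$ larger than any change in any $G_e$ under $k$ substitutions, and put $G=G_0+B_0G_1+B_0^2G_2$. Then (G1) holds.

For (G2), by the choice of $B_0$ it suffices to show that some $G_e$ changes. Let $J$ be the interval. An occurrence of a pattern that meets $J$ contains the two symbols immediately before $J$ or the two immediately after $J$. These symbols are common to $y$ and $y'$, and two consecutive symbols determine the pattern. So at most two of the patterns have an occurrence meeting $J$ in $y$ or $y'$.

For a remaining pattern, the cuts in the two words coincide and $J$ lies within one piece. The value of that piece changes by $q^jz$ for some $j\ge0$ and $0<|z|<q^k$. This is nonzero modulo $P$, which proves (G2).

For (G3), fix an occurrence of the $e$th pattern in $u$ and consider the cut after it. The pieces before this cut do not depend on $v$, and those after it do not depend on $y$. ∎

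The next observation underlies Fire codes [13].

**Lemma 9.** Let $\psi:\mathbb Z\to\mathbb F_P$ be nonzero and supported on two intervals, each of length at most $\eta$. Suppose its sum over every residue class modulo $2\eta$ is zero. Then the intervals are disjoint and $\psi_c=\phi_c-\phi_{c-\ell}$ for some $\ell>0$, where $\phi$ is the restriction of $\psi$ to the left interval.

*Proof.* If the intervals met, each residue class would contain at most one point of their union, forcing $\psi=0$. So they are disjoint. Each nonzero entry in one interval is cancelled by exactly one entry in the other, at a distance divisible by $2\eta$. The possible distances lie in an interval of at most $2\eta-1$ integers, so this distance is always the same. ∎

### 5.2 Weights and good words

In this section, set $p_c=-k$ for $c\le0$ and $p_c=n+k+1$ for $c>N$. The gaps $g_c=p_c-p_{c-1}$ are nonnegative and sum to $n+2k+1$.

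Let $L=P^m$ be the least power of $P$ such that $L\ge2R$ and
$$3n(1-q^{-\mu})^{\lfloor L/\mu\rfloor}\le\tfrac14 .$$
Then $L=\Theta(\log n)$ and $m=\Theta(\log\log n)$.

For $j\in\mathbb Z$, let $\nu(j)$ be the largest $r\le m$ with $P^r\mid j$. Define
$$\lambda(j)=\max_{i\in\mathbb Z}\Big(\nu(i)-\Big\lfloor\frac{|i-j|}{2H}\Big\rfloor\Big).$$
This function has period $L$ and satisfies $\nu(j)\le\lambda(j)\le m$. Its values at points at most $2H$ apart differ by at most one.

For a shift $\theta\in[0,L)$, put $\omega_c=P^{\lambda(c+\theta)}$. Then
$$\omega_c\ge P^{\nu(c+\theta)},\qquad\omega_c\le P\omega_j\quad\text{whenever }|c-j|\le2H.\tag{3}$$
The mean of $P^{\nu}$ over a period is at most $m+1$. Bounding the maximum by a sum, the mean of $P^\lambda$ is at most
$$(m+1)\sum_{i\in\mathbb Z}P^{-\lfloor|i|/(2H)\rfloor}\le8H(m+1).$$

Call $x\in\Sigma^n$ *good* if

1. every length-$L$ substring of $x[1,n]$ contains all three patterns, and
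2. $\sum_c\omega_cg_c\le32H(m+1)(n+2k+1)$.

By the choice of $L$, at most a quarter of all words fail the first condition. By Markov's inequality, each word fails the second for at most a quarter of the shifts. We may therefore fix $\theta$ so that at least half of all words are good.

### 5.3 The code

Let $x_{\le p}$ denote $x[1,\min(p,n)]$, which is empty if $p<1$. Call an index $c\in[1,N]$ *top* if $L\mid c+\theta$. Define
$$z_c=\sum_{1\le i\le p_c}x_iq^i\in\mathbb F_P\quad(0\le c\le N+1),$$
$$Z_r=\sum_{\substack{1\le c\le N\\ P^r\mid c+\theta}}z_c\in\mathbb F_P\quad(0\le r\le m).$$
Representing each $Z_r$ in $[0,P)$, define the integers
$$Z=\sum_{r=0}^mZ_rP^r\in[0,PL),\qquad U=\sum_{c\text{ top}}G(x_{\le p_c}),\qquad V=\sum_{c=1}^N\omega_cp_c .$$
For $0\le j\le m$, let $Y_j$ be the sum of $p_c$ over those $c\in[1,N]$ with $\lambda(c+\theta)=j$. Thus $V=\sum_jP^jY_j$.

For any statistic $\Phi$, write $\Delta\Phi=\Phi(x')-\Phi(x)$. For a balanced pair, put
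$$\Gamma_c=G(x'_{\le p'_c})-G(x_{\le p_c}).$$
The words are at edit distance at most $2k$, so these prefixes are at edit distance at most $4k+|\delta_c|$. By (G1), there is a positive integer constant $C_1$ with
$$|\Delta G|\le C_1,\qquad|\Gamma_c|\le C_1(1+|\delta_c|).\tag{4}$$
Set
$$C_2=C_1(R+1)+1,\quad C_3=4C_2+P+3,\quad C_4=P+2C_1,\quad A=5C_4+1,$$
and
$$F=AV+Z+LU.$$
Let $e\ge2$ be least with $P^e-1>m$, and let $\xi$ generate the multiplicative group of $\mathbb F_{P^e}$.

The code consists of the good words with prescribed values of the following checks.

- **(a)** $N\bmod(3R+1)$ and $h(x)$.
- **(b)** For each residue class modulo $2R+2$, the sum in $\mathbb F_P$ of $\sigma_c=z_c-z_{c-1}$ over the indices $c\in[1,N+1]$ in that class.
- **(c)** $G(x)\bmod C_2$ and, for each residue class modulo $C_3$, the sum modulo $C_2$ of $G(x_{\le p_c})$ over the top indices $c$ with $(c+\theta)/L$ in that class.
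- **(d)** The four sums in $\mathbb F_P$ of $Y_j$ over the residue classes of $j$ modulo $4$, and $\sum_jY_j\xi^j\in\mathbb F_{P^e}$.
- **(e)** $F\bmod(C_5nm+1)$, where $C_5$ is the integer constant in (7) below.

Checks (a)–(c) have $O(1)$ possible values, (d) has $O(m)$, and (e) has $O(nm)$. Some choice of values therefore gives redundancy at most
$$\log n+2\log m+O(1)=\log n+2\log\log\log n+O(1).$$

Let $(x,x')$ be a pair of good words that agree on (a)–(d). We show that $0<|\Delta F|\le C_5nm$. Then (e) separates the pair, and Theorem 1 follows from Lemma 4.

By (a), the pair is balanced and not near, so it is drifting or static.

### 5.4 General estimates

Put
$$\Omega=\sum_{c\in I}\omega_c(1+|\delta_c|)>0.$$

**Bounding $\Delta Z$.** By (b), $\Delta z_{N+1}=0$. The words agree before $\alpha$ and after $\beta$, so $\Delta z_c=0$ for every $c\notin I$. If $\Delta Z\ne0$, let $r$ be the highest digit that differs. Some $c\in I$ has $P^r\mid c+\theta$, so (3) gives
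$$|\Delta Z|<P^{r+1}\le P\omega_c\le P\Omega.$$

**Bounding $\Delta U$.** By (c) and (4), $G(x)=G(x')$. We claim that
$$\Gamma_c=0\quad\text{unless}\quad\min I\le c<\max I+L.\tag{5}$$
For $c<\min I$ the two prefixes coincide. For $c\ge\max I+L$ we have $p_c=p'_c\ge\beta+L$. Either the prefixes are the whole words, or their common suffix $x[\beta+1,p_c]$ contains all three patterns and (G3) applies. In both cases $\Gamma_c=\Delta G=0$. This proves (5).

Top indices have $\omega_c=L$. By (4), those in $I$ contribute at most $C_1\Omega$ to $L|\Delta U|$. By (5), at most one top index outside $I$ has $\Gamma_c\ne0$, and it has $|\Gamma_c|\le C_1$. If $I$ contains a top index, then $L\le\Omega$, so this extra contribution is at most $C_1\Omega$. If $I$ contains none, (c) forces the extra contribution to vanish. Altogether,
$$|\Delta Z|+L|\Delta U|\le C_4\Omega.\tag{6}$$

**Bounding $\Delta F$.** By Lemma 5, $p_{c-3R}\le p'_c\le p_{c+3R}$. Also $p_{c-3R}<p_c<p_{c+3R}$ for $c\in I$. Hence
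$$1+|\delta_c|\le p_{c+3R}-p_{c-3R}=\sum_{j=c-3R+1}^{c+3R}g_j.$$
By (3) and goodness, $\Omega\le6RP\sum_j\omega_jg_j=O(nm)$. Since $|\Delta V|\le\Omega$, there is an integer constant $C_5$ with
$$|\Delta F|\le(A+C_4)\Omega\le C_5nm.\tag{7}$$

It remains to prove that $\Delta F\ne0$.

### 5.5 Drifting pairs

Order the words as in Lemma 6. Let
$$X=\{c\in I:\delta_c\le0\},\qquad\Pi=\sum_{c\in I\setminus X}\omega_c\delta_c.$$
We have $|X|\le2R$, and $|\delta_c|\le R$ on $X$. For every $c\in X$,
$$\sum_{j\in I\setminus X,\ |j-c|\le2H}\delta_j\ge H.$$
Indeed, if $I\subseteq[c-2H,c+2H]$, this follows from $\sum_j\delta_j\ge H$. Otherwise the sum has at least $2H-2R\ge H$ terms, each at least $1$.

By (3), it follows that $\omega_c\le P\Pi/H$ for $c\in X$. Therefore
$$\sum_{c\in X}\omega_c(1+|\delta_c|)\le\frac{4R^2P}{H}\,\Pi=\frac\Pi2 .$$
This gives $\Delta V\ge\Pi/2$ and $\Omega\le2\Pi+\Pi/2$, so $\Delta V\ge\Omega/5$. By (6),
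$$\Delta F\ge(A/5-C_4)\,\Omega>0.$$

### 5.6 Static pairs

Here the words differ only in $[\alpha,\alpha+t)$ and $(\beta-t,\beta]$. They have the same middle markers with the same indices, and there is at least one such marker. By (4), $|\Gamma_c|<C_2$ for every $c$. By (G2), $\Gamma_c\ne0$ for every middle index $c$.

**First, $\Delta V=0$.** Nonzero values of $\delta_c$ occur only in two intervals of at most $R$ indices each. On each of these intervals, $\lambda(c+\theta)$ takes at most two values, which are consecutive. So the sequence $(\Delta Y_j)_j$ is supported on two intervals of length at most $2$, and $|\Delta Y_j|\le2R^2<P$.

Suppose this sequence is nonzero. It is then nonzero modulo $P$. The first four checks in (d) and Lemma 9 give
$$\sum_j\Delta Y_j\,\xi^j=\xi^i(\phi_i+\phi_{i+1}\xi)(1-\xi^\ell)$$
for some $i$, some $0<\ell\le m$, and some $\phi_i,\phi_{i+1}\in\mathbb F_P$ that are not both zero. The right side is nonzero, because $\xi\notin\mathbb F_P$ and $\xi$ has order greater than $m$. This contradicts the last check in (d). Hence $\Delta V=0$, and
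$$\Delta F=\Delta Z+L\Delta U.$$

Let $\tau$ be the number of top indices in $I$.

**Case 1: $\tau\ge C_3$.** Consider any middle index $c$ after the first $L$ middle indices. The two prefixes ending at $p_c$ agree from position $\alpha+t$ onwards, and they include $x[\alpha+t,\alpha+t+L-1]$. This substring contains all three patterns. By (G3), $\Gamma_c$ is the same nonzero integer for all such $c$.

At most three top indices in $I$ are not of this form: one in each zone, and one among the first $L$ middle indices. At most one top index outside $I$ contributes to $\Delta U$. Thus
$$|\Delta U|\ge\tau-3-4C_2\ge P.$$
Since $|\Delta Z|<PL$, we get $\Delta F\ne0$.

**Case 2: $\tau<C_3$.** By (5), the top indices that can contribute to $\Delta U$ lie among at most $C_3$ consecutive top indices. They belong to different sums in (c). Since $|\Gamma_c|<C_2$, we get $\Gamma_c=0$ for every top index. Thus $\Delta U=0$. Moreover, no middle index is top, so
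$$|I|<L+2R\le2L<PL.$$

We show that $\Delta Z\ne0$. The sequence $(\Delta\sigma_c)_c$ is supported on the disjoint intervals
$$[\min I,\ \min I+a]\quad\text{and}\quad[\max I+1-b,\ \max I+1],$$
each of length at most $R+1$. Let $\phi$ be its restriction to the first interval. The sum of $\phi$ is the value of $\Delta z_c$ at the first middle index. Hence, in $\mathbb F_P$,
$$\sum_j\phi_j=\sum_{i=\alpha}^{\alpha+t-1}(x'_i-x_i)q^i\ne0,$$
because $P>q^k$.

By (b) and Lemma 9, $\Delta\sigma_c=\phi_c-\phi_{c-\ell}$ for some $0<\ell\le|I|$. Summing gives
$$\Delta z_c=\sum_j\phi_j\,\mathbf 1[\,j\le c<j+\ell\,],$$
and every interval $[j,j+\ell)$ with $\phi_j\ne0$ lies in $[1,N]$.

Let $P^r$ be the largest power of $P$ dividing $\ell$. Since $\ell<PL$, we have $r\le m$. Every interval of length $\ell$ contains exactly $\ell/P^r$ indices $c$ with $P^r\mid c+\theta$. Therefore
$$\Delta Z_r=\frac{\ell}{P^r}\sum_j\phi_j\ne0\quad\text{in }\mathbb F_P.$$
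So $Z(x)$ and $Z(x')$ differ in a base-$P$ digit, and $\Delta F=\Delta Z\ne0$.

This completes the proof of Theorem 1. ∎
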